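\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}{\operatorname{avg}}

\title{Nonclairvoyant Speed Scaling for Flow and Energy\\ on Arbitrary Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonclairvoyant speed scaling for weighted flow time plus energy on any number of heterogeneous processors. A job is a hidden sequence of phases. Each phase may need a particular processor, a choice of processors, or many processors at once. We give a randomized algorithm whose competitive ratio depends only on the degree $\alpha$ of the power functions.

Both randomization and bounded degree are necessary. Every deterministic algorithm has ratio $\Omega(k^{1-1/\alpha})$ on $k$ processors in series. A convex power function $P$ admits a constant ratio, on one processor or on all systems alike, if and only if $P(2s)/P(s)$ is bounded.

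For fixed-speed systems, including job shops with unknown routes, the algorithm yields a constant ratio for flow time with polylogarithmic speed augmentation.
\end{abstract}

\section{Introduction}

A process rarely spends its life on one device. It computes on a core, moves to an accelerator, waits for a disk, and sends data over several links at once. Many of these devices can trade speed for power. The operating system can see what a process needs now. It does not know how long that need will last, or what the process will need next.

Chan, Edmonds, Lam, Lee, Marchetti-Spaccamela and Pruhs~\cite{CEL} began the study of speed scaling for flow time plus energy under this kind of ignorance. They showed that on one processor with power function $s^\alpha$, not knowing job sizes costs only a constant factor. They also found a power function for which it costs more than any constant. This leaves two basic questions. On which systems can a nonclairvoyant scheduler be $O(1)$-competitive, and for which power functions?

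We answer both questions for jobs that consist of a sequence of phases. In each phase, the rate of progress is an arbitrary sublinear function of the speeds that the job receives from all the processors. The scheduler sees only the function of the current phase. This model contains unrelated machines, job shops, packets with unknown routes, multi-resource jobs, bandwidth allocation with routing, and every mixture of these. Section~\ref{sec:def} gives the definitions.

Our main result, in Section~\ref{sec:upper}, is that the system does not matter. A single randomized algorithm is $\alpha^{O(\alpha)}$-competitive whenever the power functions have degree at most $\alpha$. The ratio is independent of the numbers of processors, jobs and phases, and of the sizes, weights and resource requirements. In particular it is an absolute constant under the cube-root rule.

The algorithm charges each job for the power that it adds on top of earlier jobs, and earlier jobs ignore later ones. Each job therefore faces prices that do not depend on its own random choices. The danger is that it may reach each processor just when that processor is expensive. A random delay prevents this at first. But a job must also slow down when prices are high, and a job that waits for congestion to clear moves on at a time that no longer depends on its delay. Our remedy is to run at the highest rate that \emph{would have been affordable in the current phase ever since the job's release}. For a fixed budget this rate only falls with time, so a run that starts later never gains on one that starts earlier. One random delay then protects arbitrarily many phases. The job pays time averages of the prices, and the Hardy--Littlewood maximal inequality compares these averages with the optimum.

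Section~\ref{sec:lower} shows that neither hypothesis of the main result can be dropped. Deterministic algorithms have a polynomial ratio on processors in series, even when all jobs arrive together and follow the same known route. And if $P(2s)/P(s)$ is unbounded, no randomized algorithm is $O(1)$-competitive even on one processor. So a power function is good for all systems exactly when it is good for one processor. We also obtain the exact criterion for the unweighted single-processor problem of~\cite{CEL}.

Our constants are large, and we do not claim that the dependence on $\alpha$ is optimal. For single-phase jobs on one processor or on unrelated machines, the specialized algorithms below have much better ratios.

\subsection{Related results}

We begin with one processor. The objective of flow plus energy is due to Albers and Fujiwara~\cite{AF}. Clairvoyant algorithms achieve a constant ratio for essentially every power function~\cite{BCP}. For $P(s)=s^\alpha$, Chan et al.~\cite{CEL} proved that the nonclairvoyant algorithm LAPS is $O(\alpha^3)$-competitive, improved to $O(\alpha^2/\log\alpha)$ in their journal version. For deterministic algorithms they proved a lower bound of $\Omega(\alpha^{1/3-\epsilon})$, and an unbounded ratio for a power function with a pole.

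Chan, Lam and Lee~\cite{CLL} obtained ratio $O(\alpha^2)$ for weighted jobs, and Im, Kulkarni, Munagala and Pruhs~\cite{IKMP} obtained it on unrelated machines. Both papers also handle general power functions with speed augmentation. Thus on one processor the sufficiency of our criterion is essentially known, and the new part is its necessity.

Jobs with phases and speedup curves go back to Edmonds~\cite{Edm}. On $m$ identical speed-scalable processors, Sun, He, Hsu and Fan~\cite{SHHF} achieve a constant ratio when each job's current parallelism is known. Chan, Edmonds and Pruhs~\cite{CEP} showed that the ratio must grow with $m$ when the current speedup curve is hidden. This is why our model reveals the current phase.

Vaze and Nair~\cite{VN1,VN2} introduced flow plus energy in networks of servers. For adversarial arrivals they obtained a constant ratio for unit-size jobs on servers in series. For general networks their ratios depend on the network. Khanna~\cite{Kha} recently removed this dependence for Poisson arrivals of known rates and exponential sizes. Their network model lets the scheduler choose a multi-hop route, whereas we allow choices only within a phase. We know of no earlier worst-case ratio independent of the network for jobs of unknown sizes.

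For fixed speeds, single-phase jobs that use several of $m$ resources form the polytope scheduling problem of Im, Kulkarni and Munagala~\cite{IKM}. J\"ager, Lindermayr and Zondervan~\cite{JLZ} recently gave a nonclairvoyant $O(\log m)$-speed $O(1)$-competitive algorithm for it. They also showed that speed $\Omega(\sqrt{\log m})$ is necessary, even with clairvoyance and randomization.

Several of our ingredients are borrowed. Charging marginal costs in arrival order is standard in online load balancing~\cite{AAG,GKP}, and related prices for nonclairvoyant jobs appear in~\cite{IKMP,JLZ}. Random initial delays come from packet routing~\cite{LMR}. Bansal, Kimbrel and Pruhs~\cite{BKP} used inequalities of Hardy and Littlewood for speed scaling with deadlines. Our lower bounds use two devices of Motwani, Phillips and Torng~\cite{MPT}: sizes fixed after watching the algorithm, and exponentially distributed sizes.

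\subsection{Formal Problem Definition and Notations}\label{sec:def}

There are $m$ processors. Processor $i$ has a \emph{power function} $P_i:[0,\infty)\to[0,\infty)$, which is convex and strictly increasing with $P_i(0)=0$. It has \emph{degree at most} $\alpha>1$ if
\[
P_i(\lambda s)\le\lambda^\alpha P_i(s)\qquad\text{for all }\lambda\ge1,\ s\ge0 .
\]
An example is $a s^{\alpha'}$ with $a>0$ and $1\le\alpha'\le\alpha$. For a vector $z\in\R^m_{\ge0}$ we write $P(z)=\sum_iP_i(z_i)$.

An instance has finitely many jobs. Job $j$ has a release time $r_j$, a weight $w_j>0$, and a finite sequence of \emph{phases}. Phase $\ell$ has a size $p_{j\ell}>0$ and a \emph{speedup function} $\Gamma_{j\ell}:\R^m_{\ge0}\to\R_{\ge0}$. A speedup function is continuous, nondecreasing, not identically zero, and \emph{sublinear}:
\[
\Gamma(\theta z)\ge\theta\,\Gamma(z)\qquad\text{for }0\le\theta\le1 .
\]
For example:
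\begin{itemize}
\item $\Gamma(z)=z_i$ is an operation on processor $i$;
\item $\Gamma(z)=\max_i a_iz_i$ is an operation on any one of several unrelated machines;
\item $\Gamma(z)=\min_{i\in S}z_i/a_i$ uses all the resources in $S$ at once;
\item $\Gamma(z)=\max_{R}\min_{i\in R}z_i$ sends data over any one of a family of paths $R$;
\item $\Gamma(z)=1$ is a wait that cannot be sped up.
\end{itemize}

At each time $t$, a schedule gives each active job $j$ an \emph{allocation} $z_j(t)\in\R^m_{\ge0}$ and a \emph{rate} $0\le y_j(t)\le\Gamma_{j\ell}(z_j(t))$, where $\ell$ is its current phase. Inactive jobs get nothing. A phase ends when the integral of the rate over it reaches its size. The job completes when its last phase ends. The vector of processor speeds is $s(t)=\sum_jz_j(t)$.

Let $F_j$ be the time from the release of $j$ to its completion. The cost of the schedule is $F+E$, where
\[
F=\sum_jw_jF_j,\qquad E=\int P(s(t))\,dt .
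\]
The problem of~\cite{CEL} has $m=1$, unit weights, and one phase per job with $\Gamma(z)=z$.

A \emph{nonclairvoyant} algorithm knows the power functions. It learns $w_j$ at time $r_j$, and it learns $\Gamma_{j\ell}$ when phase $\ell$ begins. It has no advance information about sizes, later phases, or the number of phases. A randomized algorithm is $c$-competitive if, on every fixed instance, its expected cost is at most $c$ times the optimal offline cost.

\section{An $\alpha^{O(\alpha)}$-competitive Algorithm}\label{sec:upper}

Throughout this section every power function has degree at most $\alpha$. Number the jobs in order of release, with ties broken in a fixed way. Let $L_j(t)=\sum_{j'\le j}z_{j'}(t)$. The \emph{marginal power} of giving job $j$ the allocation $z$ at time $t$ is
\[
\Delta_j(t,z)=P\bigl(L_{j-1}(t)+z\bigr)-P\bigl(L_{j-1}(t)\bigr).
\]
By convexity,
\begin{equation}\label{eq:convex}
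\Delta_j(t,z)\ge P(z),\qquad \Delta_j(t,\theta z)\le\theta\,\Delta_j(t,z)\quad(0\le\theta\le1).
\end{equation}

At each time the algorithm fixes the allocations in the order of the jobs, so it suffices to describe how it treats one job $j$. When discussing one job, we drop the index $j$ and measure time from $r_j$. The least marginal power that achieves rate $y$ in phase $\ell$ at time $t$ is
\[
c_\ell(t,y)=\min\{\Delta(t,z):\Gamma_\ell(z)\ge y\},
\]
which is $\infty$ if no such $z$ exists. Once phase $\ell$ has begun, the algorithm can evaluate $c_\ell(t,y)$ for every past time $t$, including times before the phase began.

\begin{quote}
{\bf Algorithm PACE.} In the first phase, follow the \emph{greedy rule}: run at the highest rate attainable with marginal power at most $w$. Let $T_0$ be the time at which this phase ends.

Divide the remaining time into \emph{epochs} $[T,3T)$, for $T=T_0,3T_0,9T_0,\dots$. In the epoch of scale $T$, do the following.
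\begin{enumerate}
\item Pause until a fresh uniformly random time $U\in[T,2T]$.
\item At a time $t\ge U$ when the job is in phase $\ell$, run at the rate
\[
y_\ell(t)=\max\Bigl\{y\in\{2^a:a\in\mathbb Z\}:\ \int_0^tc_\ell(u,y)\,du\le3wT\Bigr\},
\]
using an allocation of least marginal power.
\item If the marginal energy spent in this epoch reaches $6wT$, pause until the epoch ends.
\end{enumerate}
\end{quote}

By~\eqref{eq:convex}, each optimization over allocations can be restricted to a compact set. We break ties lexicographically, so all functions involved are measurable. The greedy rate is bounded, so $T_0>0$. We check in Lemma~\ref{lem:pace} that $y_\ell(t)$ exists. The algorithm does not need to know $\alpha$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every instance and every schedule of it with weighted flow time $F^*$ and energy $E^*$, PACE satisfies
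\[
\Ex[F+E]\le C\,F^*+(C\alpha^2)^\alpha E^* .
\]
In particular, PACE is $(C\alpha^2)^\alpha$-competitive on every system.
\end{theorem}

Fix the comparison schedule, call it Opt, and mark its quantities with a star. We may assume that its cost is finite. The \emph{charge} of job $j$ is
\[
G_j=w_jF_j+\int\Delta_j(t,z_j(t))\,dt .
\]
Marginal powers telescope, so
\begin{equation}\label{eq:telescope}
\sum_{j\le n}G_j=\sum_{j\le n}w_jF_j+\int P(L_n(t))\,dt .
\end{equation}
We will bound each expected charge by a constant times a benchmark $Q_j$, and then bound the sum of the benchmarks.

Let $q_i(s)=P_i(s)/s$, with $q_i(0)=0$. This function is nondecreasing. For all $s,x\ge0$,
\begin{equation}\label{eq:split}
P_i(s+x)-P_i(s)\le(\alpha+1)^\alpha P_i(x)+2\alpha\,x\,q_i(s).
\end{equation}
Indeed, if $s\le\alpha x$ then $P_i(s+x)\le(\alpha+1)^\alpha P_i(x)$. Otherwise the left side is at most $P_i(s)(e^{\alpha x/s}-1)\le2\alpha xq_i(s)$.

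In PACE every job spends finite marginal energy in bounded time. Since $q_i(s)\le q_i(1)+P_i(s)$, the functions $q_i(L_{j-1,i}(\cdot))$ and $\Delta_j(\cdot,z)$ are locally integrable.

Write $\avg_If$ for the average of $f$ over a bounded interval $I$ of positive length $|I|$. For $b\ge0$ define the maximal function
\[
M_bf(t)=\sup\{\avg_If:\ \operatorname{dist}(t,I)\le b|I|\}.
\]
Theorem~\ref{thm:main} uses only $b=0$. Larger $b$ will be used for deterministic algorithms.

\begin{quote}
{\bf Benchmark $Q_j(b)$.} Let $\pi_{ji}=M_b\bigl[q_i(L_{j-1,i}(\cdot))\bigr]$. Then
\[
Q_j(b)=w_jF_j^*+\int\Bigl((\alpha+1)^\alpha P(z_j^*(t))+2\alpha\sum_iz^*_{ji}(t)\,\pi_{ji}(t)\Bigr)dt .
\]
\end{quote}

The entire schedule of jobs $1,\dots,j-1$, including its future, is determined by the instance and the random choices made for those jobs. In the next five lemmas we fix $j$ and condition on those choices. Then $\Delta$ and $Q(b)$ are deterministic, and the delays of job $j$ are still independent and uniform.

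Define the \emph{unit cost} of phase $\ell$ over an interval $I$ by
\[
\kappa_\ell(I)=\inf_{z:\,\Gamma_\ell(z)>0}\frac{w+\avg_I\Delta(\cdot,z)}{\Gamma_\ell(z)}<\infty .
\]
This is the least cost per unit of progress of an allocation held constant throughout $I$.

\begin{lemma}\label{lem:bench}
Let $S$ be a set of phases. For each $\ell\in S$, let $I_\ell$ be an interval such that every point of $[0,F_j^*]$ is within distance $b|I_\ell|$ of $I_\ell$. Then $\sum_{\ell\in S}p_\ell\,\kappa_\ell(I_\ell)\le Q(b)$.
\end{lemma}

\begin{proof}
Suppose Opt has the job in phase $\ell\in S$ at time $t$. By the definition of $\kappa_\ell$ and~\eqref{eq:split},
\[
\kappa_\ell(I_\ell)\,y^*(t)\le w+\avg_{I_\ell}\Delta(\cdot,z^*(t))
\le w+(\alpha+1)^\alpha P(z^*(t))+2\alpha\sum_iz_i^*(t)\,\pi_i(t).
\]
Integrate over these times and sum over $\ell\in S$.
\end{proof}

\begin{lemma}\label{lem:greedy}
If the job is in phase $\ell$ and follows the greedy rule throughout an interval $I$, then $w|I|\le p_\ell\,\kappa_\ell(I)$.
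\end{lemma}

\begin{proof}
Fix $z$ with $\Gamma_\ell(z)>0$, and let $\theta(t)=w/(w+\Delta(t,z))$. By~\eqref{eq:convex}, the allocation $\theta(t)z$ has marginal power at most $w$. By sublinearity, the greedy rate is therefore at least $\theta(t)\Gamma_\ell(z)$. Jensen's inequality gives
\[
p_\ell\ge\Gamma_\ell(z)\int_I\theta(t)\,dt\ge\frac{\Gamma_\ell(z)\,w|I|}{w+\avg_I\Delta(\cdot,z)} .
\]
Rearrange and take the infimum over $z$.
\end{proof}

We now turn to an epoch. Let $e_\ell(t)=c_\ell(t,y_\ell(t))/y_\ell(t)$. This is the marginal energy per unit of progress that PACE would pay at time $t$ in phase $\ell$.

\begin{lemma}\label{lem:pace}
In the epoch of scale $T$, write $\kappa_\ell=\kappa_\ell([0,3T])$. The rate $y_\ell$ is well defined and nonincreasing on $[T,3T]$, and
\[
\frac1{y_\ell(3T)}\le\frac{2\kappa_\ell}{w},\qquad \frac1T\int_T^{3T}e_\ell(t)\,dt\le12\kappa_\ell .
\]
\end{lemma}

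\begin{proof}
Call a power of two $y$ \emph{affordable at $t$} if $\int_0^tc_\ell(u,y)\,du\le3wT$. The set of affordable rates shrinks as $t$ grows. For $t\ge T$, \eqref{eq:convex} shows that it is bounded above by $\max\{\Gamma_\ell(z):P(z)\le3w\}$.

Fix $z$ with $\Gamma_\ell(z)>0$, and put $\theta=w/(w+\avg_{[0,3T]}\Delta(\cdot,z))$. If $y\le\theta\Gamma_\ell(z)$, then $c_\ell(u,y)\le\Delta(u,\theta z)\le\theta\Delta(u,z)$ for all $u$. Thus every power of two $y\le\theta\Gamma_\ell(z)$ is affordable at $3T$. So $y_\ell$ is well defined and nonincreasing, and $y_\ell(3T)\ge\theta\Gamma_\ell(z)/2$. Optimizing over $z$ gives the first bound.

The set of times at which $y_\ell$ equals a given $y$ is an interval, and $y$ is affordable throughout it. So the integral of $e_\ell$ over this interval is at most $3wT/y$. Summing over the powers of two $y\ge y_\ell(3T)$ gives
\[
\int_T^{3T}e_\ell(t)\,dt\le\frac{6wT}{y_\ell(3T)}\le12\kappa_\ell T .\qedhere
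\]
\end{proof}

The next lemma is the heart of the proof. It shows that the random delay survives all the phases. From now on $Q=Q(0)$. Note that $Q\ge wF_j^*$.

\begin{lemma}\label{lem:epoch}
Whatever happened in its earlier epochs, the job is unfinished at the end of the epoch of scale $T$ with probability at most $2Q/(wT)$.
\end{lemma}

\begin{proof}
We may assume $2Q<wT$. Then $[0,3T]$ contains $[0,F_j^*]$, so Lemma~\ref{lem:bench} gives $\sum_\ell p_\ell\kappa_\ell\le Q$.

Consider the run that starts at a time $u\in[T,2T]$ and ignores Step~3. By Lemma~\ref{lem:pace}, it needs time at most
\[
\sum_\ell\frac{p_\ell}{y_\ell(3T)}\le\frac{2Q}w<T .
\]
So it completes the job before time $3T$.

Let $p'_\ell\le p_\ell$ be the work left in phase $\ell$ at the start of the epoch. For an unfinished phase $\ell$ and $0\le x\le p'_\ell$, let $\tau_{\ell,x}(u)$ be the time at which this run has done $x$ units of that work. For $x=0$ this means the time at which it starts the phase. We claim that
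\begin{equation}\label{eq:expand}
\tau_{\ell,x}(u')-\tau_{\ell,x}(u)\ge u'-u\qquad\text{for }T\le u\le u'\le2T .
\end{equation}
Suppose the two runs start phase $\ell$ at times $a\le a'$. After the same elapsed time $v$, their rates satisfy $y_\ell(a'+v)\le y_\ell(a+v)$. So the later run needs at least as long as the earlier one to do $x$ units, and the gap between them does not shrink. Induction over the phases proves~\eqref{eq:expand}.

By~\eqref{eq:expand}, $\tau_{\ell,x}$ is injective and its inverse is $1$-Lipschitz. Hence $\Pr[\tau_{\ell,x}(U)\in A]\le|A|/T$ for every Borel set $A$. The expected marginal energy of the run is therefore
\[
\sum_\ell\int_0^{p'_\ell}\Ex\bigl[e_\ell(\tau_{\ell,x}(U))\bigr]\,dx
\le\sum_\ell\frac{p_\ell}T\int_T^{3T}e_\ell(t)\,dt
\le12\sum_\ell p_\ell\kappa_\ell\le12Q .
\]
Step~3 interferes only if this energy is at least $6wT$. By Markov's inequality, this has probability at most $2Q/(wT)$.
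\end{proof}

\begin{lemma}\label{lem:job}
Conditioned on the schedule of the earlier jobs, $\Ex[G_j]\le864\,Q$.
\end{lemma}

\begin{proof}
Assume $Q<\infty$. Suppose the first phase lasted until a time $t>Q/w$. Then $t>F_j^*$, and Lemmas~\ref{lem:greedy} and~\ref{lem:bench} would give $wt\le p_1\kappa_1([0,t])\le Q$, a contradiction. So $wT_0\le Q$. If the job has only one phase, then $G_j\le2wT_0\le2Q$.

Otherwise, suppose the job completes in the epoch of scale $T$. Its weighted flow time is at most $3wT$. Its marginal energy is at most
\[
wT_0+6w(T_0+3T_0+\dots+T)\le9wT .
\]
So $G_j\le12wT$.

Let $T_1$ be the first scale with $wT_1\ge12Q$. Since $wT_0\le Q$, we have $wT_1<36Q$. By Lemma~\ref{lem:epoch}, the job reaches the epoch of scale $3^iT_1$ with probability at most $6^{-i}$. Thus it completes almost surely, and
\[
\Ex[G_j]\le12wT_1\sum_{i\ge0}3^i6^{-i}=24wT_1\le864\,Q .\qedhere
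\]
\end{proof}

It remains to add up the benchmarks. They depend on the algorithm's own speeds, but this dependence can be absorbed into half of its cost.

\begin{lemma}\label{lem:sum}
Let $K\ge1$ and $b\ge0$. If an algorithm satisfies $\Ex[G_j]\le K\,\Ex[Q_j(b)]$ for all $j$, then
\[
\Ex[F+E]\le2K F^*+(48K\alpha^2)^\alpha(2b+1)^{\alpha-1}E^* .
\]
\end{lemma}

\begin{proof}
Fix a job index $n$ and a processor $i$, and let $f(t)=q_i(L_{n-1,i}(t))$. Let
\[
\Psi(u)=\sup_{s\ge0}\bigl(us-P_i(s)\bigr)\in[0,\infty].
\]
This function is nondecreasing and left-continuous, with $\Psi(0)=0$. We first prove
\begin{equation}\label{eq:orlicz}
\int\Psi\bigl(\tfrac12M_bf\bigr)\,dt\le6\alpha(2b+1)\int P_i(L_{n-1,i})\,dt .
\end{equation}

Put $\beta=\alpha/(\alpha-1)$ and $\psi=\Psi^{1/\beta}$. For $0<\theta\le1$ we have $P_i(\theta s)\ge\theta^\alpha P_i(s)$, and so
\[
\Psi(\theta^{\alpha-1}u)=\sup_s\bigl(\theta^\alpha us-P_i(\theta s)\bigr)\le\theta^\alpha\Psi(u).
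\]
This says that $\psi(u)/u$ is nondecreasing.

Let $I$ be an interval with $u=\frac12\avg_If>0$. Then $\avg_I(f\mathbf 1_{f>u})\ge u$. Wherever $f>u$ we have $\psi(f)\ge\psi(u)f/u$. Hence $\avg_I\psi(f)\ge\psi(u)$. Taking suprema gives $\psi(\frac12M_0f)\le M_0[\psi(f)]$. The maximal inequality, stated as Lemma~\ref{lem:HL} below, now yields
\[
\int\Psi\bigl(\tfrac12M_0f\bigr)\,dt\le2\alpha^\beta\int\Psi(f)\,dt\le6\alpha\int\Psi(f)\,dt ,
\]
where we used $\alpha^{1/(\alpha-1)}\le e$. Also $\Psi(q_i(s))\le P_i(s)$, because $xq_i(s)-P_i(x)$ is at most $P_i(s)$ for $x\le s$ and at most $0$ for $x\ge s$. This proves~\eqref{eq:orlicz} for $b=0$.

For general $b$, an interval on which $f$ has average above $\lambda$ lies in one component $J$ of the open set $\{M_0f>\lambda\}$. So every point of $\{M_bf>\lambda\}$ is within distance $b|J|$ of such a component $J$. Therefore
\[
|\{M_bf>\lambda\}|\le(2b+1)\,|\{M_0f>\lambda\}| ,
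\]
and~\eqref{eq:orlicz} follows by integrating over level sets.

Let $\Lambda=48K\alpha^2(2b+1)$. By the definition of $\Psi$ and the degree bound,
\[
s_i^*\,M_bf=\frac2\Lambda\,(\Lambda s_i^*)\bigl(\tfrac12M_bf\bigr)
\le2\Lambda^{\alpha-1}P_i(s_i^*)+\frac2\Lambda\Psi\bigl(\tfrac12M_bf\bigr).
\]
Recall that $M_bf=\pi_{ni}$. Integrating, applying~\eqref{eq:orlicz} and summing over $i$ gives
\[
2\alpha\sum_i\int s_i^*\,\pi_{ni}\,dt\le4\alpha\Lambda^{\alpha-1}E^*+\frac1{2K}\int P(L_{n-1})\,dt .
\]

For $j\le n$ we have $\pi_{ji}\le\pi_{ni}$, since $q_i$ is nondecreasing. Convexity gives $\sum_jP(z_j^*)\le P(s^*)$. Finally $(\alpha+1)^\alpha\le2\alpha\Lambda^{\alpha-1}$. Hence
\[
\sum_{j\le n}Q_j(b)\le R+\frac1{2K}\int P(L_{n-1})\,dt,\qquad\text{where }R=F^*+6\alpha\Lambda^{\alpha-1}E^* .
\]
Let $A_n=\Ex\sum_{j\le n}G_j$. The hypothesis and~\eqref{eq:telescope} give $A_n\le KR+\frac12A_{n-1}$. Since $A_0=0$, induction gives $A_n\le2KR$ for every $n$. The lemma follows because $12K\alpha\le48K\alpha^2$.
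\end{proof}

The proof used the following classical inequality.

\begin{lemma}[Hardy and Littlewood~\cite{HL}]\label{lem:HL}
For $\beta>1$ and measurable $g:\R\to[0,\infty]$,
\[
\int(M_0g)^\beta\,dt\le2\Bigl(\frac\beta{\beta-1}\Bigr)^\beta\int g^\beta\,dt .
\]
\end{lemma}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:job} and~\ref{lem:sum}, with $K=864$, $b=0$ and $C=48K$.

\medskip
When the number of phases is bounded, the same lemmas give a constant ratio without randomization.

\begin{theorem}\label{thm:det}
Suppose every job has at most $k$ phases. The deterministic algorithm that follows the greedy rule in every phase is $(192\alpha^2)^\alpha(4k+1)^{\alpha-1}$-competitive on every system.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sum} it suffices to show that $G_j\le4Q_j(2k)$. Assume that $Q_j(2k)$ is finite. Lemmas~\ref{lem:bench} and~\ref{lem:greedy}, applied to a sufficiently long interval, show that every phase ends. The marginal power is at most $w_j$, so $G_j\le2w_jF_j$. If $F_j\le F_j^*$, we are done.

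Otherwise, let $I_\ell$ be the interval spent in phase $\ell$, and let $S$ be the set of phases with $|I_\ell|\ge F_j/(2k)$. These phases last at least $F_j/2$ in total. For $\ell\in S$, every point of $[0,F_j^*]$ is within distance $F_j\le2k|I_\ell|$ of $I_\ell$. The two lemmas give
\[
\tfrac12w_jF_j\le\sum_{\ell\in S}p_\ell\,\kappa_\ell(I_\ell)\le Q_j(2k).\qedhere
\]
\end{proof}

In Theorem~\ref{thm:main} the coefficient of $F^*$ does not depend on $\alpha$. This lets us pass to processors of bounded speed, where the objective is weighted flow time alone.

\begin{corollary}\label{cor:fixed}
Suppose all weights are at least $1$ and their sum is at most a known bound $W$. There is a randomized nonclairvoyant algorithm that keeps all processor speeds at most $O(\log^2(2mW))$ and is $O(1)$-competitive for weighted flow time against schedules with speeds at most $1$.
\end{corollary}

\begin{proof}
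Let $\alpha=\log_2(4mW)$ and $\sigma=C\alpha^2$. Simulate PACE with $P_i(s)=(s/\sigma)^\alpha/m$. A schedule with speeds at most $1$ uses power at most $\sigma^{-\alpha}$, and only while some job is active. So $\sigma^\alpha E^*\le F^*$. By Theorem~\ref{thm:main}, the simulation satisfies $\Ex[F+E]\le(C+1)F^*$.

At simulated time $t$, let $\lambda(t)=\max\{1,\max_is_i(t)/(2\sigma)\}$. The real schedule divides all allocations and rates by $\lambda(t)$, and takes real time $\lambda(t)\,dt$ to cover simulated time $dt$. This is feasible by sublinearity, and all speeds are at most $2\sigma$. The simulated clock is never ahead of the real one, and real and simulated progress agree. So the simulation can be carried out online.

The total lag of the simulated clock is
\[
\int(\lambda(t)-1)\,dt\le\int\sum_i\Bigl(\frac{s_i(t)}{2\sigma}\Bigr)^\alpha dt=m2^{-\alpha}E\le\frac EW .
\]
Hence the real weighted flow time is at most $F+E$.
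\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that bounded degree and randomization are both needed in Theorem~\ref{thm:main}. The first lemma says that one steep stretch of the power function already forces a large ratio.

\begin{lemma}\label{lem:steep}
Let $h\ge1$ and $\epsilon=(h+1)e^{-h}/3$. Suppose one processor has a power function with $P((1+\epsilon)v)\ge e^hP(v)$ for some $v>0$. Let $0<w\le P(v)$. Then every randomized nonclairvoyant algorithm has ratio at least $h/128$, even if all jobs have weight $w$ and a single phase with $\Gamma(z)=z$.
\end{lemma}

\begin{proof}
Rescale work so that $v=1$. Put
\[
\lambda=1+2\epsilon\le2,\qquad H=\frac{e^hP(1)}{w\epsilon}\ge h+1,\qquad Z=wH^2e^{-h}=\frac{HP(1)}\epsilon .
\]
Jobs arrive during $[0,H]$ as a Poisson process of rate $\lambda$. Their sizes are independent and exponential with mean $1$.

Consider any nonclairvoyant algorithm ALG. Let $V(t)$ be the expected work that it does by time $t$. Then $V(t)$ is also the expected number of jobs completed by time $t$. To see this, fix a job of size $X$, and condition on the arrivals, the other sizes and the random choices of ALG. Let $a$ be the work that this job would receive by time $t$ if it never completed. It actually receives $\min\{X,a\}$, and
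\[
\Ex\min\{X,a\}=1-e^{-a}=\Pr[X\le a].
\]

Suppose $V(t)\ge(1+\epsilon)t$ for some $t\in[H/2,H]$. By Jensen's inequality, the expected energy is at least
\[
\tfrac12HP(1+\epsilon)\ge\tfrac12\epsilon e^hZ=(h+1)Z/6 .
\]
Otherwise, the expected number of active jobs is at least $\epsilon t$ throughout $[H/2,H]$. The expected weighted flow time is then at least $\frac38w\epsilon H^2=(h+1)Z/8$. In both cases the expected cost of ALG is at least $hZ/8$.

Opt runs at speed $1$ whenever a job is active. Its expected energy is $\lambda HP(1)\le2Z$. It gives preemptive priority to the \emph{small} jobs, those of size at most $h$, and serves them in order of arrival. They form an M/G/1 queue of load
\[
\rho=\lambda\bigl(1-(h+1)e^{-h}\bigr)=(1+2\epsilon)(1-3\epsilon)\le1-\epsilon .
\]
This queue starts empty, so its expected workload never exceeds the stationary value. By the Pollaczek--Khinchine formula~\cite{Kle}, that value is
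\[
\frac{\lambda\,\Ex[X^2\mathbf 1_{X\le h}]}{2(1-\rho)}\le\frac2\epsilon .
\]
So the expected weighted flow time of the small jobs is at most $w\lambda H(2/\epsilon+1)\le6Z$.

Let $N$ be the number of other jobs, and let $S$ be the total size of all jobs. Every job completes by time $H+S$. So the expected weighted flow time of these $N$ jobs is at most
\[
w\,\Ex[N(H+S)]=w\lambda He^{-h}(H+\lambda H+h+1)\le8Z .
\]
Thus the expected cost of Opt is at most $16Z$, and ALG cannot be better than $h/128$-competitive.
\end{proof}

Together with Section~\ref{sec:upper}, this determines which power functions admit a constant ratio.

\begin{theorem}\label{thm:char}
For a power function $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_{s>0}P(2s)/P(s)<\infty$.
\item[(b)] There is a constant $c$ such that some randomized nonclairvoyant algorithm is $c$-competitive on every system whose processors have power function $P$.
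\item[(c)] Some randomized nonclairvoyant algorithm is $O(1)$-competitive on one such processor, for weighted single-phase jobs with $\Gamma(z)=z$.
\end{enumerate}
If the jobs in (c) are restricted to unit weights, a constant ratio is achievable if and only if $\limsup_{s\to\infty}P(2s)/P(s)<\infty$. In that case it is achievable deterministically.
\end{theorem}

\begin{proof}
Let $D$ be the supremum in (a), and suppose it is finite. By convexity $D\ge2$, and the right derivative satisfies $sP'(s)\le P(2s)-P(s)\le DP(s)$. So $P(s)/s^D$ is nonincreasing, and $P$ has degree at most $D$. Theorem~\ref{thm:main} gives (b), which implies (c).

Suppose (c) holds. By Lemma~\ref{lem:steep} with $w=P(v)$, there is an $h$ such that $P((1+\epsilon)v)<e^hP(v)$ for all $v>0$. Iterating gives $P(2s)\le e^{h\lceil1/\epsilon\rceil}P(s)$, which is (a).

For unit weights, let $P(s_1)=1$. The same argument with $w=1$ bounds $P(2s)/P(s)$ for $s\ge s_1$. Conversely, suppose the limit superior is finite. Let $\widetilde P(s)=s/s_1$ for $s\le s_1$, and $\widetilde P(s)=P(s)$ otherwise. Then $\widetilde P$ is convex and satisfies (a), and $P\le\widetilde P\le P+1$. Replacing $P$ by $\widetilde P$ adds at most the flow time to the cost of any schedule. So running the algorithm of Theorem~\ref{thm:det} with $\widetilde P$ loses at most a further factor of $2$.
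\end{proof}

For example, $P(s)=e^s-1$ admits no constant ratio, even with unit weights.

We finally consider deterministic algorithms. An adversary can keep all jobs moving together, so that the algorithm gets little benefit from pipelining.

\begin{theorem}\label{thm:detlower}
Consider $k\ge2$ processors with power function $s^\alpha$. Suppose $2k^6$ unit-weight jobs are released at time $0$, and each visits processors $1,\dots,k$ in order. Every deterministic nonclairvoyant algorithm has ratio at least $k^{1-1/\alpha}/6$.

For flow time alone, a deterministic algorithm with speeds at most $\sigma\ge1$ has ratio at least $k/(9\sigma)$ against schedules with speeds at most $1$.
\end{theorem}

\begin{proof}
Let $n=2k^6$ and $\eta=1/(2\alpha n)$. Phase $\ell$ of every job has $\Gamma(z)=z_\ell$. We fix the sizes for $\ell=1,\dots,k$ in turn. Run the algorithm ALG until time $\ell$ as if phase $\ell$ never ended. Let $p_{j\ell}$ be $\eta$ plus the work done on phase $\ell$ of job $j$ by then. These sizes are consistent with all that ALG has seen.

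No job finishes phase $\ell$ by time $\ell$. So $F\ge nk$, and no work is done on phase $\ell$ before time $\ell-1$. Let $X_\ell=\sum_jp_{j\ell}$. Processor $\ell$ does work $X_\ell-n\eta$ during $[\ell-1,\ell]$, so $E\ge\sum_\ell(X_\ell-n\eta)^\alpha$. Since $X_\ell\le(1+n\eta)\max\{1,X_\ell-n\eta\}$ and $(1+n\eta)^\alpha<2$, we get
\begin{equation}\label{eq:X}
\sum_\ell X_\ell^\alpha\le2(k+E).
\end{equation}

Call job $j$ \emph{heavy} if $p_{j\ell}>X_\ell/(2k^3)$ for some $\ell$. There are at most $2k^4$ heavy jobs. Assign each other job independently to one of $k$ groups, uniformly at random. The work of a group on processor $\ell$ has mean at most $X_\ell/k$ and variance at most $X_\ell^2/(2k^4)$. By Chebyshev's inequality, it exceeds $2X_\ell/k$ with probability at most $1/(2k^2)$. So there is an assignment in which every group has work at most $2X_\ell/k$ on every processor $\ell$.

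Let $\gamma=k^{-(1-1/\alpha)}$. Opt divides time into slots of length $2\gamma$, and processes group $g$ on processor $\ell$ in slot $g+\ell-1$. Speed $X_\ell k^{-1/\alpha}$ suffices. All groups finish by time $4\gamma k$, and processor $\ell$ uses energy at most $2\gamma X_\ell^\alpha$.

Opt then moves the heavy jobs together through the processors, spending time $k$ on each. This adds at most $k^{1-\alpha}X_\ell^\alpha\le\gamma X_\ell^\alpha$ to the energy of processor $\ell$. Since $\gamma k\ge1$, we have $F^*\le4\gamma kn+2k^4\cdot k^2\le5\gamma kn$. By~\eqref{eq:X},
\[
F^*+E^*\le5\gamma kn+6\gamma(k+E)\le6\gamma(kn+E)\le6\gamma(F+E).
\]

For the second statement, use the same construction with $\eta=1/n$. Then $X_\ell\le\sigma+1\le2\sigma$. At speed $1$, Opt can use slots of length $4\sigma/k$ for the groups, and time $2\sigma$ per processor for the heavy jobs. So $F^*\le8\sigma n+4\sigma k^5\le9\sigma n$, while $F\ge nk$.
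\end{proof}

On these instances, a constant ratio for flow time needs speed $\Omega(k)$ deterministically. By Corollary~\ref{cor:fixed}, speed $O(\log^2k)$ suffices with randomization.

\section{Conclusion}

For jobs that are hidden sequences of phases, the existence of a constant-competitive randomized algorithm for flow plus energy depends on the power function alone. If one processor admits such an algorithm for weighted jobs, then every system built from such processors does.

Several quantitative questions remain. We do not know whether the ratio $\alpha^{O(\alpha)}$ can be substantially reduced, or how small the constant can be for $\alpha=3$. For fixed $\alpha$ and $k$ phases, the deterministic ratio lies between $\Omega(k^{1-1/\alpha})$ and $O(k^{\alpha-1})$. It would also be good to remove the dependence on $W$ from Corollary~\ref{cor:fixed}, as is possible for single-phase polytope scheduling~\cite{JLZ}.

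\end{document}
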